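\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\Lip}{BiLip}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\D{\mathbb{D}}
\def\Sp{\mathbb{S}^2}
\def\CC{\widehat{\mathbb{C}}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\id{\mathrm{id}}

\title{Visual spheres and Lipschitz rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The visual sphere of an expanding Thurston map has finitely many bi-Lipschitz self-maps if and only if the map is Thurston equivalent to a rational map that is not a Latt\`es map. We find all snowflake equivalences between such a sphere and any other visual sphere. When there are periodic critical points, the same results hold for quasisymmetries.
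\end{abstract}

\maketitle
\tableofcontents

\section{Background}
\noindent
A rational map $R\colon\CC\to\CC$ of degree at least two has a unique non-atomic probability measure $\mu_R$ with $R^*\mu_R=\deg(R)\mu_R$ (see \cite{Lyu}). This is the \emph{measure of maximal entropy}, and its support is the Julia set $J_R$. We call $R$ a \emph{Latt\`es map} if a nonconstant holomorphic map from a complex torus to $\CC$ semiconjugates an affine endomorphism of the torus to $R$. Zdunik showed that $\mu_R$ is absolutely continuous with respect to area only for these maps (see \cite{Zdu}).

A \emph{Thurston map} is an orientation-preserving branched covering $f\colon\Sp\to\Sp$ of degree at least two whose critical points have finite orbits. Thurston proved that, outside some Euclidean cases, such a map is equivalent to a rational map exactly when it has no \emph{obstruction}, which is a certain system of closed curves (see \cite{DH}).

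Bonk--Meyer and Ha\"issinsky--Pilgrim attached a fractal geometry to each \emph{expanding} Thurston map (see \cite{BM} and \cite{HP}). The sphere carries \emph{visual metrics}, any two of which agree up to a power and a bounded factor. The resulting space is the \emph{visual sphere} of $f$. In Sullivan's dictionary it corresponds to the boundary of a hyperbolic group.

A central aim of the theory is to read the dynamics off this space. It is doubling if and only if $f$ has no periodic critical points. It is quasisymmetric to the round sphere if and only if $f$ is conjugate to a rational map. It is snowflake equivalent to the round sphere if and only if $f$ is conjugate to a Latt\`es map (see \cite[Theorem 18.1]{BM} and \cite{Mey}). Yin characterized the last class combinatorially, and showed that it consists of the maps without periodic critical points that have a visual metric with expansion factor $\deg(f)^{1/2}$ (see \cite{Yin}).

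Thus all Latt\`es maps share one visual sphere, and no other map has it. These results do not say how much the visual sphere remembers about any other map. Nor do they detect Thurston obstructions when there are periodic critical points. We address both questions.

The closest earlier rigidity theorems concern maps with additional regularity. Levin and Przytycki described the rational maps with a common measure of maximal entropy (see \cite{Lev} and \cite{LP}). Dujardin--Favre--Gauthier studied local holomorphic maps between such measures, and Ji--Xie treated real-analytic and $C^1$ maps (see \cite{DFG} and \cite{JX}). When the Julia set is $\CC$, the theorem of Ji and Xie requires the map to multiply the measure by a constant. A map between visual spheres is a priori only quasiconformal, and preserves the measure only up to a bounded factor. For carpet Julia sets, Bonk, Lyubich and Merenkov proved that all quasisymmetries are M\"obius (see \cite{BLM}), and we will use their theorem.

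\section{Summary of Results}
\noindent
We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants. For measures this refers to the values on all Borel sets. A homeomorphism $h\colon(X,\varrho)\to(Y,\varrho')$ is a \emph{snowflake equivalence} if $\varrho'(hx,hy)\asymp\varrho(x,y)^\kappa$ for some $\kappa>0$. Let $\Lip(f)$ be the group of bi-Lipschitz homeomorphisms of the visual sphere of $f$. It does not depend on the choice of visual metric.

\begin{thm}\label{A}
Let $f$ be an expanding Thurston map. Then $\Lip(f)$ is finite if and only if $f$ is Thurston equivalent to a rational map that is not a Latt\`es map.
\end{thm}

On the other side of the dictionary, this is parallel to the theorem of Paulin and Rips that a hyperbolic group with no splitting over a virtually cyclic subgroup has finite outer automorphism group (see \cite{Pau}).

If $f$ is equivalent to a rational map $R$, there is a semiconjugacy $\pi_R\colon\CC\to\Sp$ from $R$ to $f$ that collapses the closures of the Fatou components, if any, and nothing else (see Theorem \ref{quot}). We allow M\"obius transformations to reverse orientation.

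\begin{thm}\label{B}
Let $f$ and $g$ be expanding Thurston maps, and suppose that $f$ is equivalent to a rational map $R$ that is not a Latt\`es map. For a homeomorphism $h\colon\Sp\to\Sp$, the following are equivalent:
\begin{enumerate}
\item $h$ is a snowflake equivalence from the visual sphere of $f$ to that of $g$;
\item there are $a,b,c\in\N$ such that
\begin{equation}\label{rel}
g^a\circ h\circ f^b=g^c\circ h;
\end{equation}
\item $g$ is equivalent to a rational map $S$, and $h\circ\pi_R=\pi_S\circ M$ for a M\"obius transformation $M$ with $M_*\mu_R=\mu_S$.
\end{enumerate}
\end{thm}

In particular, the degrees of $f$ and $g$ have a common power. Only finitely many rational maps of a given degree share the measure $\mu_R$ (see \cite{Lev} and the introduction of \cite{Pak}). So the visual sphere and the degree determine $f$ up to finitely many conjugacy classes. Latt\`es maps must be excluded, since those of degrees $4$ and $9$ have the same visual sphere. We do not classify the visual spheres of obstructed maps among themselves.

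\begin{thm}\label{C}
Let $f$ be an expanding Thurston map with a periodic critical point. Then $f$ is equivalent to a rational map if and only if its visual sphere has finitely many quasisymmetric self-maps. In this case, every quasisymmetry onto another visual sphere is a snowflake equivalence.
\end{thm}

The proofs are arranged as follows. For the necessity of the condition in Theorem \ref{A}, we use explicit flows for Latt\`es-type maps (see Proposition \ref{flow}). For an obstructed map, we distribute a Dehn twist among the iterated preimages of the obstruction. The inequality that defines an obstruction keeps the amount of twisting bounded at every level, and the limit is bi-Lipschitz (see Proposition \ref{twist}).

For the sufficiency, suppose first that there are no periodic critical points. We zoom in twice, at a point typical for area and then at a point typical for the measure of maximal entropy. This shows that a snowflake equivalence is conformal, even if it is only defined on an open set (see Proposition \ref{conf}). We then show that comparable measures of maximal entropy are equal (see Proposition \ref{equal}). If there are periodic critical points, we recover the carpet Julia set from the places where the visual sphere fails to be doubling, and lift quasisymmetries to it (see Proposition \ref{lift}).

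\section{Expanding Thurston Maps and Visual Metrics}
\noindent
We first recall some facts from Chapters 5, 6 and 8 of \cite{BM}. Let $f$ be a Thurston map of degree $d$. Its \emph{postcritical set} $P=\post(f)$ is the union of the forward orbits of the critical values. Two Thurston maps $f$ and $g$ are \emph{equivalent} if $h_0f=gh_1$ for homeomorphisms $h_0,h_1$ that are isotopic relative to $P$.

Fix a Jordan curve $\mathcal C\supset P$. The \emph{$n$-vertices} are the points of $f^{-n}(P)$, and the \emph{$n$-tiles} are the closures of the components of $\Sp\setminus f^{-n}(\mathcal C)$. The map $f^n$ sends each $n$-tile homeomorphically onto one of the two $0$-tiles. Each $n$-tile contains $\#P$ vertices, and two $n$-tiles that meet share a vertex. An $n$-vertex $v$ lies in $\deg(f^n,v)$ tiles over each $0$-tile.

The map $f$ is \emph{expanding} if the diameters of the $n$-tiles tend to zero uniformly. In this case $\#P\geq3$. Let $m(x,y)$ be the largest $n$ such that $x$ and $y$ lie in $n$-tiles that meet. A metric $\varrho$ is \emph{visual} with \emph{expansion factor} $\Lambda>1$ if $\varrho\asymp\Lambda^{-m}$. Visual metrics exist for all $\Lambda$ close to $1$, and the identity is a snowflake equivalence between any two of them. They have the following properties, where the constants do not depend on $n$.
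\begin{itemize}
\item[(V1)] Each $n$-tile has diameter at most $C\Lambda^{-n}$. Disjoint $n$-tiles, and distinct $n$-vertices, are at distance at least $\Lambda^{-n}/C$.
\item[(V2)] If a connected set $E$ meets two disjoint $n$-tiles, then $\diam f^n(E)\geq1/C$.
\end{itemize}

The next theorem collects Theorems 11.1 and 18.1, Propositions 2.3 and 18.2, and Lemma 18.10 of \cite{BM}.

\begin{thm}\label{bm}
\begin{enumerate}
\item Equivalent expanding Thurston maps are topologically conjugate.
\item A visual sphere is doubling if and only if the map has no periodic critical points.
\item A rational Thurston map $R$ is expanding if and only if it has no periodic critical points, and if and only if $J_R=\CC$. In this case $\varrho$ is quasisymmetrically equivalent to the chordal metric, and a $\varrho$-ball of radius $r\leq1$ has $\mu_R$-measure $\asymp r^Q$, where $\Lambda^Q=\deg R$.
\end{enumerate}
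\end{thm}

For maps with periodic critical points, the following is proved in \cite{GZZ} and \cite[Section 5]{GHMZ}, given Theorem \ref{bm}(1). In the other case it is part of Theorem \ref{bm}.

\begin{thm}\label{quot}
Let $f$ be an expanding Thurston map equivalent to a rational map $R$. Then $J_R$ is either $\CC$ or a Sierpi\'nski carpet. There is a continuous surjection $\pi_R\colon\CC\to\Sp$ with $\pi_RR=f\pi_R$ whose nontrivial fibers are the closures of the Fatou components. It maps $\post(R)$ bijectively onto $P$.
\end{thm}

We will estimate visual distances by means of paths. A \emph{modulus} is a nondecreasing function $\omega\colon[0,1]\to[0,\infty)$ with $\omega(t)\to0$ as $t\to0$. A path $\alpha\colon[0,1]\to\Sp$ is \emph{$(r,\omega)$-tame} if
\[\varrho(\alpha(s),\alpha(t))\leq r\,\omega(|s-t|)\quad\text{for all }s,t.\]

\begin{lem}\label{tame}
The following hold uniformly in $n$.
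\begin{enumerate}
\item $\varrho(f^nx,f^ny)\leq C\Lambda^n\varrho(x,y)$.
\item For each $\epsilon>0$ there is $\delta>0$ such that every connected set $E$ with $\diam f^n(E)\leq\delta$ has $\diam E\leq\epsilon\Lambda^{-n}$.
\item Paths $\alpha_i$ are $(\Lambda^{-n_i},\omega)$-tame for a common modulus $\omega$ if and only if the paths $f^{n_i}\alpha_i$ are equicontinuous.
\item For each $\lambda$ there is $\omega$ such that any two points at distance at most $\lambda\Lambda^{-n}$ are joined by a $(\Lambda^{-n},\omega)$-tame path.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $m(f^nx,f^ny)\geq m(x,y)-n$. For (2), fix $k$. If $\delta$ is small, then (V2) shows that any two $(n+k)$-tiles meeting $E$ intersect. Hence $\diam E\leq2C\Lambda^{-n-k}$. Part (3) follows from (1) and (2).

For (4), by (V1) there is $j=j(\lambda)$ such that the two points lie in intersecting tiles of level $n'=\max\{n-j,0\}$. A $0$-tile is a closed Jordan region, so any two of its points are joined in it by a path from a fixed equicontinuous family. Lift two such paths by $f^{n'}$, concatenate them, and apply (3).
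\end{proof}

\begin{pro}\label{easy}
If expanding Thurston maps $f,g$ and a homeomorphism $h$ satisfy \eqref{rel}, then $h$ is a snowflake equivalence of the visual spheres.
\end{pro}

\begin{proof}
Replacing $g$ by $h^{-1}gh$, we may assume that $h=\id$. Comparing degrees shows that $e=c-a>0$. By induction, $g^af^{bn}=g^ag^{en}$ for all $n$. By Lemma \ref{tame}(3), a family of paths is equicontinuous if and only if its image under $g^a$ is. Hence paths $f^{bn_i}\alpha_i$ are equicontinuous if and only if the paths $g^{en_i}\alpha_i$ are. By Lemma \ref{tame}(3) and (4), the inequality $\varrho_f(x,y)\leq\Lambda_f^{-bn}$ implies $\varrho_g(x,y)\leq C\Lambda_g^{-en}$, and the same holds with the two sides exchanged. Thus $\varrho_g\asymp\varrho_f^\kappa$, where $\Lambda_f^{b\kappa}=\Lambda_g^e$.
\end{proof}

\section{Latt\`es and Latt\`es-type Maps}
\noindent
Let $G$ be an orientation-preserving crystallographic group with $\R^2/G\cong\Sp$, and let $\Theta\colon\R^2\to\Sp$ be the quotient map. Following \cite{Yin}, we call a Thurston map $f$ \emph{Latt\`es-type} if $f\Theta=\Theta A$ for an affine map $A$ whose linear part $L$ has eigenvalues of modulus greater than $1$. These maps are expanding (see \cite[Proposition 6.12]{BM}). For a Latt\`es map one can take $L$ conformal. Put
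\[G_2=\{z\mapsto\pm z+\gamma:\gamma\in\Z^2\}.\]

\begin{lem}\label{parab}
An expanding Thurston map $f$ with parabolic orbifold and $\#P\geq4$ is conjugate to a Latt\`es-type map with $G=G_2$.
\end{lem}

\begin{proof}
The orbifold has type $(2,2,2,2)$. So $f$ is equivalent to the quotient by $G_2$ of an affine map with some linear part $L$ (see \cite[Proposition 3.6]{BM}). After a conjugation, $f$ lifts under $\Theta$ to a homeomorphism $\tilde f$ of $\R^2$ with $\tilde f(z+\gamma)=\tilde f(z)+L\gamma$ for $\gamma\in\Z^2$. By Lemma \ref{tame}(3), the preimages of unit segments under $\tilde f^n$ have diameter at most $\epsilon_n$, where $\epsilon_n\to0$. Pulling back a segment from $z$ to $z+L^n\gamma$ gives $|\gamma|\leq\epsilon_n(|L^n\gamma|+1)$ for all $\gamma\in\Z^2$. Thus $\|L^{-n}\|\leq\epsilon_n$, and the eigenvalues of $L$ have modulus greater than $1$. Now apply Theorem \ref{bm}(1).
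\end{proof}

\begin{pro}\label{flow}
If $f$ is a Latt\`es map, or a Latt\`es-type map with $G=G_2$, then $\Lip(f)$ is infinite.
\end{pro}

\begin{proof}
Suppose that a diffeomorphism $H$ of $\R^2$ commutes with $G$, and that the maps $A^nH^{\pm1}A^{-n}$, $n\geq0$, are uniformly Lipschitz. A family of paths in $\R^2$ is equicontinuous if and only if its image under $\Theta$ is. Hence the induced homeomorphism of $\Sp$ and its inverse send $(\Lambda^{-n},\omega)$-tame paths to $(\Lambda^{-n},\omega')$-tame paths. By Lemma \ref{tame}(4), they are Lipschitz. So it is enough to find a nonzero smooth $G$-invariant vector field whose flow consists of such maps $H$.

If $L$ is diagonalizable over $\C$ with eigenvalues of equal modulus, then $\|L^n\|\|L^{-n}\|$ is bounded and any field will do. In the remaining cases $G=G_2$.

Suppose that the eigenvalues satisfy $|\lambda_1|<|\lambda_2|$, and let $Le=\lambda_1e$. Take the field $u(z)e$, where $u$ is odd and $\Z^2$-periodic. Then $DH=I+e\otimes\xi$ with $\xi$ bounded. Since $|\lambda_1|^n\|L^{-n}\|$ is bounded, so is $L^n\,DH\,L^{-n}$.

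Finally, suppose that $L$ is not diagonalizable. Its eigenvalue is then rational, so $L$ is upper triangular after an integral change of basis. Take the field $(u(y),0)$, where $u$ is odd and $1$-periodic. Then $DH$ is bounded and commutes with $L$. (Such shears appear in \cite{Xie}.)
\end{proof}

\section{Existence of Bi-Lipschitz Twists}
\noindent
Let $\gamma_1,\dots,\gamma_k$ be disjoint, pairwise non-isotopic simple closed curves in $\Sp\setminus P$, each with at least two points of $P$ on either side. Put
\[\mathsf M_{ij}=\sum_\delta\frac1{\deg(f\colon\delta\to\gamma_j)},\]
where $\delta$ runs over the components of $f^{-1}(\gamma_j)$ that are isotopic to $\gamma_i$ in $\Sp\setminus P$. The curves form an \emph{obstruction} if $\mathsf M$ has spectral radius at least $1$. Thurston's theorem says that a Thurston map with hyperbolic orbifold and no obstruction is equivalent to a rational map (see \cite{DH}). So is every Thurston map with $\#P=3$ (see \cite[Theorem 7.2]{BM}).

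The maps constructed below resemble the shears of the doubled slit carpet in \cite{Mer}. The passage to the limit by lifting isotopies follows \cite[Chapter 11]{BM}.

\begin{pro}\label{twist}
If an expanding Thurston map $f$ has an obstruction, then $\Lip(f)$ contains an element of infinite order.
\end{pro}

\begin{proof}
After discarding some curves, we may assume that $\mathsf M$ is irreducible. Its Perron--Frobenius eigenvector $v$ is positive. If the eigenvalue is $1$, we can take $v$ rational. Otherwise $\mathsf Mv>v$, and this persists under a rational perturbation. In either case there is a vector $T$ of positive integers, all divisible by $d!$, such that $\mathsf MT\geq T$.

\smallskip\noindent\emph{Step 1: a finite set of twists.}
Let $A_i\subset\Sp\setminus P$ be disjoint closed annuli around the curves $\gamma_i$. Choose a homeomorphism $\theta$, isotopic to the identity relative to $P$, such that $F=f\theta$ has the following property. Each component $B$ of a set $F^{-1}(A_j)$ whose core is isotopic to $\gamma_i$ lies in the interior of $A_i$. We call such a $B$ a \emph{child} of $A_i$, and write $j(B)=j$ and $d_B=\deg(F|B)$. Summing over the children of $A_i$ gives
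\begin{equation}\label{room}
\sum_BT_{j(B)}/d_B=(\mathsf MT)_i\geq T_i.
\end{equation}

A \emph{state} is a pair $s=(i,t)$ of integers with $1\leq i\leq k$ and $0\leq t\leq T_i$. For each state fix a $t$-fold right-handed Dehn twist $\tau_s$ supported in $A_i$. By \eqref{room}, we can choose integers $t_B$ for the children of $A_i$ such that
\[0\leq t_B\leq T_{j(B)}/d_B,\qquad\sum_Bt_B=t.\]
Then $s_B=(j(B),d_Bt_B)$ is again a state. The twist $\tau_{s_B}$ lifts under $F|B$ to a $t_B$-fold twist of $B$ that fixes $\partial B$. Let $\tau_s'$ equal these lifts on the children and the identity elsewhere. Its total twisting number in $A_i$ is $t$. So we can fix an isotopy $\tau_s^u$, $u\in[0,1]$, from $\tau_s$ to $\tau_s'$ that is supported in $A_i$.

\smallskip\noindent\emph{Step 2: iteration.}
We define collections $\mathcal A_n$ of disjoint annuli, each labeled by a state. If $B\in\mathcal A_n$ has state $(i,t)$, then $F^n\colon B\to A_i$ will be a covering map. The collection $\mathcal A_0$ consists of the annuli $A_i$ with states $(i,T_i)$. If $B\in\mathcal A_n$ has state $s=(i,t)$ and $B'$ is a child of $A_i$, then the preimage of $B'$ in $B$ is an annulus. We put it in $\mathcal A_{n+1}$ with state $s_{B'}$.

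We also define homeomorphisms $H_n$ that preserve each $B\in\mathcal A_n$ and satisfy
\begin{equation}\label{Hn}
F^nH_n=\begin{cases}\tau_sF^n&\text{on an annulus of $\mathcal A_n$ with state $s$,}\\ F^n&\text{off the interiors of these annuli.}\end{cases}
\end{equation}
Let $H_0$ be the product of the twists $\tau_{(i,T_i)}$. Given $H_n$, lift $\tau_s^u$ to each $B\in\mathcal A_n$, starting at $H_n|B$. This gives an isotopy $H_n^u$ that is stationary off the interiors of the annuli. Put $H_{n+1}=H_n^1$. On $B$ we have $F^nH_{n+1}=\tau_s'F^n$, and composing with $F$ gives \eqref{Hn} for $n+1$.

Lift a fixed isotopy from $\id$ to $\theta$, relative to $P$, by $f^n$. It ends at a homeomorphism $\vartheta_n$ with $f^n\vartheta_n=\theta f^n$. Put $\theta_0=\id$ and $\theta_{n+1}=\vartheta_n\theta_n$. By induction, $f^n\theta_n=F^n$. Define
\[h_n=\theta_nH_n\theta_n^{-1}.\]
By \eqref{Hn}, we have $f^nh_n=\tau_sf^n$ on each annulus $\theta_n(B)$, and $f^nh_n=f^n$ off their interiors.

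\smallskip\noindent\emph{Step 3: estimates.}
If paths $f^n\alpha$ are equicontinuous, then so are the paths $f^nh_n\alpha$. To see this, cut any subpath of $\alpha$ at the first and last times when it is off the interiors of the annuli $\theta_n(B)$. At these two times $f^nh_n\alpha=f^n\alpha$. On each of the two outer pieces, or on the whole subpath if there is no such time, $f^nh_n\alpha=\tau_sf^n\alpha$ for a single $s$. There are only finitely many maps $\tau_s$, so the claim follows. By Lemma \ref{tame},
\begin{equation}\label{coarse}
\varrho(x,y)\leq\lambda\Lambda^{-n}\quad\Longrightarrow\quad\varrho(h_nx,h_ny)\leq C(\lambda)\Lambda^{-n}.
\end{equation}

The tracks of the isotopy from $\id$ to $\vartheta_n$, and those of $\theta_nH_n^u\theta_n^{-1}$, are mapped by $f^n$ to tracks of finitely many fixed isotopies. By Lemma \ref{tame}(3), they have diameter at most $C\Lambda^{-n}$. Since
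\[h_{n+1}=\vartheta_n\,(\theta_nH_n^1\theta_n^{-1})\,\vartheta_n^{-1},\]
it follows from \eqref{coarse} that $\varrho(h_{n+1}x,h_nx)\leq C\Lambda^{-n}$ for all $x$. Hence $h_n$ converges to a map $h$ with $\varrho(hx,h_nx)\leq C\Lambda^{-n}$. Using \eqref{coarse} with $\Lambda^{-n}\asymp\varrho(x,y)$, we find that $h$ is Lipschitz. The same argument applies to $h_n^{-1}$, with $\tau_s^{-1}$ in place of $\tau_s$. Therefore $h\in\Lip(f)$.

Each $h_n$ is isotopic to $H_0$ relative to $P$. By uniform convergence, $h$ fixes $P$ and acts as $H_0$ does on homotopy classes of closed curves in $\Sp\setminus P$. A product of positive twists about the curves $\gamma_i$ acts with infinite order (see \cite[Chapter 3]{FM}).
\end{proof}

\section{Blow-ups of the Measure of Maximal Entropy}
\noindent
In this section and the next, $R$ and $S$ are rational Thurston maps without periodic critical points. Let $\M_R$ be the set of positive multiples of the measures $\psi^*\mu_R$, where $\psi\colon\C\to\CC$ is holomorphic and nonconstant. These measures have full support and no atoms.

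\begin{lem}\label{zoom}
Let $\psi$ be holomorphic and injective near $z_0\in\C$. Let $z_k\to z_0$ and $0\neq r_k\to0$. Then there are integers $n_k\geq0$ such that, along a subsequence, the maps
\[\psi_k(w)=R^{n_k}\big(\psi(z_k+r_kw)\big)\]
converge locally uniformly on $\C$ to a nonconstant map $\psi_\infty$, and $\psi_k^*\mu_R\to\psi_\infty^*\mu_R$ weakly.
\end{lem}

\begin{proof}
By Theorem \ref{bm}(3), the maps $\chi_k(w)=\psi(z_k+r_kw)$ into $(\CC,\varrho)$ are uniformly quasisymmetric on discs that exhaust $\C$. Choose $n_k$ with $\Lambda^{-n_k}\asymp\varrho(\chi_k(0),\chi_k(1))$. By Lemma \ref{tame}(1), the maps $\psi_k$ are equicontinuous on compact sets, so a subsequence converges. Locally $\mu_R$ is the Laplacian of a continuous function. Hence the pullbacks converge too, and their limit is zero if $\psi_\infty$ is constant. But $\chi_k(\D)$ contains a $\varrho$-ball of radius $c\Lambda^{-n_k}$, so
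\[\psi_k^*\mu_R(\D)=(\deg R)^{n_k}\mu_R(\chi_k(\D))\geq c'>0.\qedhere\]
\end{proof}

The measure $\psi_k^*\mu_R$ is a constant multiple of the rescaling of $\psi^*\mu_R$ by $w\mapsto z_k+r_kw$. We call the positive multiples of $\psi_\infty^*\mu_R$ \emph{blow-ups} of $\psi^*\mu_R$. When we speak of a blow-up \emph{at} a point $z$, we mean that $z_k=z$, that $r_k>0$, and that $z$ is not critical for $\psi$.

\begin{lem}\label{transfer}
Let $\nu\in\M_R$ and $\nu'\in\M_S$. Let $s$ be a homeomorphism defined near $z$, with an invertible derivative $L$ at $z$, such that $s_*\nu=\rho\,\nu'$ and $\rho\asymp1$. Let $\nu_1$ and $\nu_1'$ be blow-ups of $\nu$ at $z$ and of $\nu'$ at $s(z)$ along the same sequence $r_k$. Then $L_*\nu_1\asymp\nu_1'$. If $s(z)$ is a Lebesgue point of $\rho$ with respect to $\nu'$, then $L_*\nu_1$ is a multiple of $\nu_1'$.
\end{lem}

\begin{proof}
The maps $(s(z+r_kw)-s(z))/r_k$ and their inverses converge locally uniformly to $L$ and $L^{-1}$. The two sequences of normalizing constants are comparable, because both limits are nonzero. Passing to the limit gives the first claim. At a Lebesgue point, the rescaled densities converge to a constant in mean on every disc. This gives the second claim.
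\end{proof}

A \emph{transition} of $\psi$ is a univalent map $\gamma$ on a disc that satisfies $\psi\gamma=\psi$ or $\psi\gamma=R\psi$. It multiplies $\psi^*\mu_R$ by a constant.

\begin{lem}\label{affine}
If all transitions of a nonconstant holomorphic map $\psi\colon\C\to\CC$ are affine, then $R$ is a Latt\`es map and $\psi^*\mu_R$ is a multiple of area.
\end{lem}

\begin{proof}
The equation of an affine transition holds on all of $\C$. Let $G$ be the group of affine maps $\gamma$ with $\psi\gamma=\psi$. Its orbits have no accumulation points, so it is a discrete group of isometries. It is transitive on each fiber that contains no critical point. Thus $\psi$ induces an injection $\C/G\to\CC$.

There is also an affine map $A$ with $\psi A=R\psi$. So the finite set $E$ of values omitted by $\psi$ satisfies $R^{-1}(E)\subset E$. As $R$ has no periodic critical points, $E$ is empty. Hence $\C/G$ is compact, and the translations in $G$ form a lattice. Since $AGA^{-1}\subset G$, the map $A$ descends to the quotient torus, and $R$ is a Latt\`es map. The measure $\nu=\psi^*\mu_R$ on this torus satisfies $A^*\nu=\deg(A)\nu$, so it is a Haar measure.
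\end{proof}

\begin{lem}\label{noline}
Suppose that $R$ is not a Latt\`es map, that $\nu\in\M_R$, and that $e\in\C\setminus\{0\}$. Then the translations by $te$, $t\in\R$, cannot all multiply $\nu$ by constants.
\end{lem}

\begin{proof}
Suppose that they do, where $\nu=\psi^*\mu_R$. The constant tends to $1$ as $t\to0$. So every blow-up of $\nu$ at a point is invariant under translations in the direction $e$.

By Lemma \ref{affine}, some transition $\gamma$ of $\psi$ is not affine. Choose $z$ such that $\gamma'(z)\notin\R$ and neither $z$ nor $\gamma(z)$ is critical for $\psi$. By Lemma \ref{transfer}, multiplication by $\gamma'(z)$ carries a blow-up $\psi_1^*\mu_R$ at $z$ to a blow-up at $\gamma(z)$. Therefore $\psi_1^*\mu_R$ is invariant in the two directions $e$ and $e/\gamma'(z)$, and is a multiple of area. The derivative of each transition of $\psi_1$ then has constant modulus, so these transitions are affine. This contradicts Lemma \ref{affine}.
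\end{proof}

We call a $C^1$-diffeomorphism $s$ between domains in $\CC$ \emph{exact from $R$ to $S$} if $s^*\mu_S$ is a constant multiple of $\mu_R$. The next proposition is due to Levin \cite{Lev} for holomorphic maps and to Ji and Xie \cite[Theorem 3.2]{JX} for real-analytic maps. Proposition \ref{linear} is a special case of \cite[Theorem 1.7]{JX}. In our setting both have short proofs, which we include.

\begin{pro}\label{discrete}
Suppose that $R$ is not a Latt\`es map.
\begin{enumerate}
\item Let $s_k$ and $s$ be exact from $R$ to $S$ on a domain $U$, with $s_k\to s$ locally in $C^1$. Then on each compact subset of $U$ we have $s_k=s$ for large $k$.
\item There is a countable family of exact maps on discs such that every exact map from $R$ to $S$ agrees with one of them near any given point of $\C$ in its domain.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Composing with $s^{-1}$, we may assume that $S=R$ and $s=\id$. If the claim fails, then along a subsequence there are points $z_k\to z_0\in U$ with $\epsilon_k=|s_k(z_k)-z_k|>0$; here we choose coordinates with $z_0\in\C$. We may assume that $(s_k(z_k)-z_k)/\epsilon_k\to e$. Let $\delta_k$ be the larger of $\epsilon_k$ and the supremum of $\|Ds_k-I\|$ on a fixed disc about $z_0$. Put $t_k=\delta_k^{1/2}$ and $r_k=\epsilon_k/t_k$. Both tend to $0$, and
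\[\tilde s_k(w):=\frac{s_k(z_k+r_kw)-z_k}{r_k}=w+t_k(e+o(1))\]
locally uniformly. For each $t\geq0$, the $\lfloor t/t_k\rfloor$-th iterate of $\tilde s_k$ converges to the translation by $te$. This iterate multiplies the rescaled measure by a constant. In the limit, the translation multiplies the blow-up given by Lemma \ref{zoom} by a constant. This contradicts Lemma \ref{noline}.

(2) Let $D$ be a disc with rational center and radius, and let $2D$ be its double. The space of $C^1$ maps on $2D$ is separable and metrizable, so each uncountable subset contains one of its own accumulation points. By (1), the exact maps on $2D$ therefore have only countably many restrictions to $D$.
\end{proof}

\begin{pro}\label{linear}
Suppose that $R$ is not a Latt\`es map. If an invertible $\R$-linear map $L$ carries $\nu\in\M_R$ to $\nu'\in\M_S$, then $L$ is conformal or anticonformal.
\end{pro}

\begin{proof}
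Write $K(B)\geq1$ for the ratio of the singular values of a linear map $B$. Let $\mathcal K$ be the set of values $K(B)$ for those $B$ that carry some $\psi_1^*\mu_R$ to a multiple of some $\psi_2^*\mu_R$. A local branch of $\psi_2B\psi_1^{-1}$ is exact from $R$ to $R$, and has constant dilatation $K(B)$. By Proposition \ref{discrete}(2), the set $\mathcal K$ is countable.

Suppose that $k=K(L)>1$. Let $\nu'$ be a multiple of $\phi^*\mu_S$, and let $\gamma$ be a transition of $\phi$. Then $L^{-1}\gamma L$ multiplies $\nu$ by a constant. By Lemma \ref{transfer}, the number $K=K(L^{-1}\gamma'(z)L)$ lies in $\mathcal K$ for all but countably many $z$. With $\theta=\arg\gamma'(z)$, a direct computation gives
\[K+K^{-1}=2\cos^2\theta+(k^2+k^{-2})\sin^2\theta.\]
So $\arg\gamma'$ takes countably many values, and $\gamma'$ is constant. By Lemma \ref{affine}, applied to $S$, the measure $\nu'$ is a multiple of area. Then so is $\nu$, contrary to Lemma \ref{noline}.
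\end{proof}

\section{The Sufficiency of the Condition}
\noindent
Throughout this section, $R$ is not a Latt\`es map.

\begin{pro}\label{conf}
Let $h$ be a snowflake equivalence from a connected open subset of the visual sphere of $R$ onto a subset of the visual sphere of $S$. Then $h$ is holomorphic or antiholomorphic, and $h_*\mu_R\asymp\mu_S$ on its image.
\end{pro}

\begin{proof}
By Theorem \ref{bm}(3), the measures $\mu_R$ and $\mu_S$ are comparable to Hausdorff measures of the visual metrics. Hence $h_*\mu_R\asymp\mu_S$. By the same theorem, $h$ is quasisymmetric in the chordal metric, so $h$ or $\bar h$ is quasiconformal. It therefore has an invertible derivative $L$ at almost every point with respect to area.

At such a point, Lemma \ref{transfer} gives $\nu_1\in\M_R$ and $\nu_1'\in\M_S$ with $L_*\nu_1\asymp\nu_1'$. By Besicovitch's differentiation theorem, $\nu_1'$-almost every point is a Lebesgue point of the density. We apply Lemma \ref{transfer} again, now to the map $L$ at such a point. This gives $\nu_2\in\M_R$ and $\nu_2'\in\M_S$ with $L_*\nu_2=\nu_2'$. By Proposition \ref{linear}, $L$ is conformal or anticonformal. Thus $h$ or $\bar h$ is $1$-quasiconformal, and hence holomorphic.
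\end{proof}

It remains to remove the bounded factor. The following lemma lets us zoom in through critical points.

\begin{lem}\label{nosplit}
In Lemma \ref{zoom}, let $\psi=\id$. On any fixed disc we have $\psi_k=\psi_\infty\circ a_k$ for large $k$, where the maps $a_k$ are holomorphic and converge to the identity.
\end{lem}

\begin{proof}
Away from the critical points of $\psi_\infty$, take the branch of $\psi_\infty^{-1}\psi_k$ that is close to the identity. Near a critical point, choose coordinates with $\psi_\infty(w)=w^e$. For large $k$, the map $\psi_k$ has $e$ zeros and $e-1$ critical points nearby, counted with multiplicity. All its critical values lie in the finite set $\post(R)$, so these critical points are zeros. Hence there is a single zero, of order $e$. So $\psi_k=a_k^e$ with $a_k\to\id$, and the local definitions agree.
\end{proof}

\begin{pro}\label{equal}
If $\mu_S\asymp\mu_R$, then $S^aR^b=S^c$ for some $a,b,c\in\N$, and $\mu_S=\mu_R$.
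\end{pro}

\begin{proof}
Let $x\in\C$ be a Lebesgue point of the density, and let $B_r$ be the Euclidean disc of radius $r$ about $x$. Given $r_k\to0$, Lemma \ref{zoom} provides a subsequence along which
\[\psi_k(w)=R^{n_k}(x+r_kw)\to\psi(w),\qquad\phi_k(w)=S^{m_k}(x+r_kw)\to\phi(w).\]
By Lemma \ref{transfer}, $\phi^*\mu_S$ is a multiple of $\psi^*\mu_R$. We make two claims.

\smallskip\noindent\emph{Claim 1. For each $\epsilon>0$ and all small $r$, there is a holomorphic exact map on $B_r$ within $\epsilon r$ of the identity.}

By Lemma \ref{nosplit}, we have $\psi_k=\psi a_k$ and $\phi_k=\phi b_k$ on $2\D$, with $a_k,b_k\to\id$. On $\D$, the map $b_k^{-1}a_k$ pulls $\phi_k^*\mu_S$ back to a multiple of $\psi_k^*\mu_R$. Undoing the rescaling gives an exact map on $B_{r_k}$ within $o(r_k)$ of the identity. Since the sequence $r_k$ was arbitrary, the claim follows.

\smallskip\noindent\emph{Claim 2. There is $\epsilon_0>0$ such that, for all small $r$, at most one holomorphic exact map on $B_r$ is within $\epsilon_0r$ of the identity.}

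Otherwise we obtain $r_k\to0$ and rescaled exact maps $\sigma_k\neq\sigma_k'$ on $\D$ that converge to the identity. Take a small disc in $\D$ on which $\psi$ is injective. Near the image of its center, the maps $\psi_k\sigma_k^{-1}\sigma_k'\psi_k^{-1}$ are exact from $R$ to $R$ and converge to the identity. By Proposition \ref{discrete}(1) and the identity theorem, $\sigma_k=\sigma_k'$ for large $k$. This is a contradiction.

\smallskip
Apply Claim 1 with $\epsilon=\epsilon_0/2$ at the radii $2^{-j}$. By Claim 2, consecutive maps agree on the smaller disc when $j$ is large. So they are restrictions of one holomorphic exact map, and this map fixes $x$. There are uncountably many Lebesgue points. By Proposition \ref{discrete}(2), a single holomorphic exact map on a disc $D$ fixes uncountably many of them, and so it is the identity. Thus $\mu_S$ is a multiple of $\mu_R$ on $D$.

We finish with an argument in the manner of \cite{Lev} and \cite{LP}. Choose a repelling periodic point of $R$ in $D$, with period $p$ and multiplier $\lambda$. Let $\Psi$ be its linearizer, so that $\Psi'(0)\neq0$ and $R^p\Psi(w)=\Psi(\lambda w)$. By Lemma \ref{zoom}, a subsequence of suitable maps $\Psi_k(w)=S^{m_k}\Psi(\lambda^{-k}w)$ has a nonconstant limit. On each compact set, $\Psi_k^*\mu_S$ is a multiple of $\Psi^*\mu_R$ for large $k$. Hence on a suitable disc the maps $\Psi_k\Psi^{-1}$ and their limit are exact. By Proposition \ref{discrete}(1), $\Psi_k=\Psi_l$ for some $k<l$. This says that
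\[S^{m_k}R^{p(l-k)}=S^{m_l}.\]
Composing with $S$ makes all exponents positive. Pulling back $\mu_S$ by both sides of $S^aR^b=S^c$ gives $(R^b)^*\mu_S=\deg(R^b)\mu_S$. Therefore $\mu_S=\mu_R$.
\end{proof}

\begin{cor}\label{finite}
The group $\Lip(R)$ is finite.
\end{cor}

\begin{proof}
By Proposition \ref{conf}, each $h\in\Lip(R)$ is M\"obius. By Proposition \ref{equal} with $S=hRh^{-1}$, it preserves $\mu_R$. The M\"obius transformations that preserve a non-atomic probability measure form a compact group. Here this group is discrete by Proposition \ref{discrete}(1).
\end{proof}

\section{Periodic Critical Points}
\noindent
Now let $f$ be an expanding Thurston map with a periodic critical point that is equivalent to a rational map $R$. Write $J=J_R$ and $\pi=\pi_R$. The fibers of $\pi|J$ are points or Jordan curves, so $J\cap\pi^{-1}(E)$ is connected whenever $E$ is. We use two results on the carpet $J$. The first is \cite[Theorem 1.4, Corollary 1.2 and equation (1.2)]{BLM}.

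\begin{thm}[Bonk--Lyubich--Merenkov]\label{blm}
Let $R$ and $S$ be rational Thurston maps with carpet Julia sets. Every quasisymmetry $J_R\to J_S$ is the restriction of a M\"obius transformation $M$, and $S^aMR^b=S^cM$ for some $a,b,c\in\N$. The group of quasisymmetries of $J_R$ is finite.
\end{thm}

For the second, cover $J$ by finitely many small discs centered on $J$. We arrange that each contains at most one postcritical point, and none from the Fatou set. Let $\U_n$ be the set of components of their preimages under $R^n$. The following is contained in Sections 3.3 and 4.2 of \cite{HP}.

\begin{thm}[Ha\"issinsky--Pilgrim]\label{hp}
The chordal diameters of the sets in $\U_n$ tend to zero uniformly. For each $\Lambda>1$ close to $1$, there is a metric $\varrho_J$ on $J$, quasisymmetrically equivalent to the chordal metric, with the following properties. Each set in $\U_n$ meets $J$ in a set of diameter at most $C\Lambda^{-n}$. Each subset of $J$ of diameter at most $\Lambda^{-n}/C$ lies in a set of $\U_n$.
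\end{thm}

We use the same $\Lambda$ for $\varrho_J$ and for the visual metric $\varrho$, and normalize both to have diameter $1$.

Let $Z\subset\Sp$ be the set of points whose orbit contains a periodic critical point. These are the images of the Fatou components. Put $Z^n=Z\cap f^{-n}(P)$, so that $Z^{n+k}=f^{-n}(Z^k)$. If $v\notin Z^{n-k}$, then the points $v,\dots,f^{n-k}(v)$ include each critical point at most once. Hence there is a constant $N_0$ such that
\begin{equation}\label{deg}
\deg(f^n,v)\leq N_0d^k\qquad\text{for }v\notin Z^{n-k},\ 0\leq k\leq n.
\end{equation}
For $0<r\leq1$, let $n(r)$ be the least $n$ with $\Lambda^{-n}\leq r$, and put $Z(r)=Z^{n(r)}$. For $r>1$ put $Z(r)=\emptyset$. The set $Z(r)$ grows as $r$ decreases, and by (V1) its points are at least $cr$ apart.

We say that $x$ is \emph{$(N,\lambda)$-crowded at scale $s$} if the ball $B(x,\lambda s)$ contains $N$ points that are at least $s/\lambda$ apart.

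\begin{lem}\label{crowd}
\begin{enumerate}
\item There is $\lambda$ such that for each $N$ there is $\epsilon>0$ with the following property. Every $v\in Z(r)$ is $(N,\lambda)$-crowded at all scales $s\leq\epsilon r$.
\item For each $\lambda$ there is $C$ such that for each $K$ there is $N$ with the following property. If $x$ is $(N,\lambda)$-crowded at scale $s\leq1$, then some point of $Z(Ks)$ lies within $Cs$ of $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $k$ and a $k$-vertex $q$ in the interior of a $0$-tile, and let $n=n(s)$. The $n$-tiles at $v$ contain $\deg(f^n,v)$ distinct points of $f^{-n}(q)$. These are $(n+k)$-vertices, so (V1) applies to them. Moreover, $\deg(f^n,v)\to\infty$ uniformly as $s/r\to0$.

(2) If $N$ is large, then $s$ is small by compactness. By (V1) there is $j=j(\lambda)$ such that, with $n=n(s)-j$, every $n$-tile that meets $B(x,\lambda s)$ also meets a fixed $n$-tile $X\ni x$. It therefore contains one of the $\#P$ vertices of $X$. By Lemma \ref{tame}(2), the number of the $N$ points in any one $n$-tile is bounded in terms of $\lambda$. So $X$ has a vertex $v$ with $\deg(f^n,v)\geq c(\lambda)N$. By \eqref{deg}, we have $v\in Z^{n-k}$ for any prescribed $k$ once $N$ is large enough. Also $\varrho(x,v)\leq\diam X\leq C(\lambda)s$.
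\end{proof}

The next lemma expresses $\varrho_J$ in terms of paths in the visual sphere that keep away from the sets $Z(r)$.

\begin{lem}\label{paths}
\begin{enumerate}
\item For all $\omega$ and $\eta>0$ there is $C$ with the following property. If $r\leq1$ and $\alpha$ is an $(r,\omega)$-tame path with $\dist(\alpha,Z(r))\geq\eta r$, then $J\cap\pi^{-1}(\alpha)$ has $\varrho_J$-diameter at most $Cr$.
\item There are $C\Lambda^{-n}$-dense finite sets $E_n\subset J\setminus\pi^{-1}(Z)$ such that for all $\lambda$ and $K$ there are $\omega$ and $\eta>0$ with the following property. If $z\in E_n$, $w\in E_n\cup E_{n+1}$ and $\varrho_J(z,w)\leq\lambda\Lambda^{-n}$, then $\pi z$ and $\pi w$ are joined by a $(\Lambda^{-n},\omega)$-tame path at distance at least $\eta\Lambda^{-n}$ from $Z(\Lambda^{-n}/K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $n=n(r)$. The path $f^n\alpha$ stays at a definite distance from $Z^0$. Otherwise we could lift a short path to $Z^0$, and Lemma \ref{tame}(2) would give a point of $Z^n$ too close to $\alpha$.

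Cover the set of points at this distance or more from $Z^0$ by finitely many Jordan regions $V_0$. We choose them so that $\overline{V_0}$ lies in an open Jordan region $V$ with $V\cap Z^0=\emptyset$ and $\#(V\cap P)\leq1$. By Lemma \ref{tame}(3), we can cut $\alpha$ into boundedly many pieces, each mapped by $f^n$ into some $V_0$. Let $V'$ be the component of $f^{-n}(V)$ that contains such a piece $\alpha'$. The degree of $f^n\colon V'\to V$ is a local degree at a point outside $Z^n$, so it is at most $N_0$ by \eqref{deg}. The proper map $R^n\colon\pi^{-1}(V')\to\pi^{-1}(V)$ has the same degree.

Fix $k$ so large that each set in $\U_k$ meeting $\pi^{-1}(\overline{V_0})$ lies in $\pi^{-1}(V)$. Then the connected set $J\cap\pi^{-1}(\alpha')$ is covered by at most $N_0\,\#\U_k$ sets of $\U_{n+k}$. Theorem \ref{hp} now gives the bound.

(2) Choose $q\in J$ with $\pi q\notin Z\cup P$, and put $E_n=R^{-n}(q)$. For some $k$, the set $E_k$ meets every set in $\U_0$. Then $E_{n+k}$ meets every set in $\U_n$, which gives the density.

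By Theorem \ref{hp} there is $j=j(\lambda)$ such that, for $n\geq j$, the points $z$ and $w$ lie in a common set $W\in\U_{n-j}$. The finitely many pairs with $n<j$ can be joined arbitrarily off the finite set in question. The map $R^{n-j}$ from $W$ onto a disc of $\U_0$ is conformally equivalent to $\zeta\mapsto\zeta^e$, with $e$ bounded. It sends $z$ and $w$ into the finite set $E_j\cup E_{j+1}$. Hence there is a finite list of paths in $\CC\setminus\post(R)$, independent of $n$, one of which lifts under $R^{n-j}$ to a path from $z$ to $w$.

Choose $l$ with $\Lambda^l\geq K$. The set $\pi^{-1}(Z^{j+l})$ is a finite union of disjoint closed Jordan regions. Each contains at most one postcritical point and no point of $E_j\cup E_{j+1}$. So we can push the listed paths off this set by homotopies in $\CC\setminus\post(R)$ with fixed endpoints. This does not change the endpoints of their lifts. Let $\alpha$ be the image under $\pi$ of the lift from $z$ to $w$. Then $f^{n-j}\alpha$ is one of finitely many paths that avoid $Z^{j+l}$. By Lemma \ref{tame}(1) and (3), $\alpha$ is tame and has distance at least $\eta\Lambda^{-n}$ from $Z^{n+l}$.
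\end{proof}

\begin{pro}\label{lift}
Let $f$ and $g$ be expanding Thurston maps with periodic critical points, equivalent to rational maps $R$ and $S$. For each quasisymmetry $h$ of their visual spheres there is a quasisymmetry $H\colon J_R\to J_S$ with $\pi_SH=h\pi_R$.
\end{pro}

\begin{proof}
For $0<r\leq1$, let $\Phi(x,r)$ be the diameter of $h(B(x,r))$, and define $\Phi^-$ in the same way for $h^{-1}$. The spaces are connected, so there is $\kappa\in(0,1]$ such that
\begin{equation}\label{qs}
\varrho(hx,hy)\asymp\Phi(x,\varrho(x,y)),\qquad\frac{t^{1/\kappa}}C\leq\frac{\Phi(x,tr)}{\Phi(x,r)}\leq Ct^\kappa
\end{equation}
for $0<t\leq1$ (see \cite[Chapters 10 and 11]{Hei}). It follows that $\Phi(x,r)\asymp\Phi(y,r)$ when $\varrho(x,y)/r$ is bounded, and that $\Phi^-(hx,\Phi(x,r))\asymp r$.

\smallskip\noindent\emph{Step 1. If $v\in Z_f(r)$, then $hv\in Z_g(c\,\Phi(v,r))$, where $c>0$ depends only on $h$.}

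Put $s_i=\Phi(v,2^{-i}\epsilon r)$. By Lemma \ref{crowd}(1) and \eqref{qs}, the point $hv$ is $(N,\lambda')$-crowded at each scale $s_i$. Here $\lambda'$ is fixed, and $N$ is as large as we wish if $\epsilon$ is small. By Lemma \ref{crowd}(2), there are points $v_i\in Z_g(Ks_i)$ within $Cs_i$ of $hv$, where $C$ does not depend on $K$. We choose first $K$, then $N$, then $\epsilon$. Both $v_i$ and $v_{i+1}$ lie in $Z_g(Ks_{i+1})$, and $s_i\asymp s_{i+1}$. So $v_i=v_{i+1}$ if $K$ is large. Hence $hv=v_0\in Z_g(Ks_0)$, and $s_0\asymp\Phi(v,r)$.

Applying this also to $h^{-1}$ shows that $h(Z_f)=Z_g$.

\smallskip\noindent\emph{Step 2. There is $K$ with the following property. If $\alpha$ is $(r,\omega)$-tame and $\dist(\alpha,Z_f(r/K))\geq\eta r$, then}
\[\diam\big(J_S\cap\pi_S^{-1}(h\alpha)\big)\leq C(\omega,\eta)\,\Phi(\alpha(0),r).\]

By Step 1 for $h^{-1}$, there is $K$ such that for every $x$, each point of $Z_g(\Phi(x,r))$ within $\Phi(x,r)$ of $hx$ lies in $h(Z_f(r/K))$. Let $r'$ be the supremum of $\Phi(x,r)$ over $x\in\alpha$. All these values are comparable, with constants depending on $\omega$. By \eqref{qs}, the path $h\alpha$ is $(r',\omega')$-tame and has distance at least $\eta'r'$ from $Z_g(r')$, where $\omega'$ and $\eta'$ depend only on $h$, $\omega$ and $\eta$. Now apply Lemma \ref{paths}(1) to $g$.

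\smallskip\noindent\emph{Step 3: construction of $H$.}
For $z\in J_R$, choose $z_n\in E_n$ within $C\Lambda^{-n}$ of $z$, where $\Lambda=\Lambda_f$. Let $z_n'\in J_S$ be the unique point of $\pi_S^{-1}(h\pi_Rz_n)$. Join $\pi_Rz_n$ to $\pi_Rz_{n+1}$ as in Lemma \ref{paths}(2). Summing the diameters of these paths gives $\varrho(\pi_Rz_n,\pi_Rz)\leq C\Lambda^{-n}$. By Step 2,
\[\varrho_J(z_n',z_{n+1}')\leq C\,\Phi(\pi_Rz,\Lambda^{-n}).\]
By \eqref{qs}, the points $z_n'$ converge to a point $H(z)$, at distance at most $C\Phi(\pi_Rz,\Lambda^{-n})$ from $z_n'$. Clearly $\pi_SH=h\pi_R$. If $\varrho_J(z,w)\leq\Lambda^{-n}$, we can also join $\pi_Rz_n$ to $\pi_Rw_n$ by Lemma \ref{paths}(2). Therefore
\[\varrho_J(Hz,Hw)\leq C\,\Phi\big(\pi_Rz,\varrho_J(z,w)\big),\]
and in particular $H$ is continuous.

The same construction for $h^{-1}$ gives a continuous map that inverts $H$ on the dense set of points with trivial fibers, and hence everywhere. Its estimate gives the reverse of the last inequality. So the two sides are comparable, and \eqref{qs} shows that $H$ is quasisymmetric for the metrics $\varrho_J$. By Theorem \ref{hp}, it is quasisymmetric for the chordal metric.
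\end{proof}

\begin{cor}\label{qsfinite}
If an expanding Thurston map with a periodic critical point is equivalent to a rational map $R$, then its visual sphere has finitely many quasisymmetric self-maps.
\end{cor}

\begin{proof}
The lift $H$ determines $h$, because $\pi_R(J_R)=\Sp$. By Theorem \ref{blm}, there are finitely many possibilities for $H$.
\end{proof}

\section{Conclusion}
\noindent
We can now assemble the three theorems of Section 2.

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $f$ is equivalent to a rational map that is not a Latt\`es map. If there are no periodic critical points, then $f$ is conjugate to this map and Corollary \ref{finite} applies. Otherwise Corollary \ref{qsfinite} applies. In both cases $\Lip(f)$ is finite.

For the converse there are three cases. If $f$ is equivalent to a Latt\`es map, then it is conjugate to it, and $\Lip(f)$ is infinite by Proposition \ref{flow}. If $f$ is not equivalent to a rational map and its orbifold is parabolic, then $\#P\geq4$, and we use Lemma \ref{parab} and Proposition \ref{flow}. If $f$ is not equivalent to a rational map and its orbifold is hyperbolic, then $f$ has an obstruction, and we use Proposition \ref{twist}.
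\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
The first assertion of Theorem \ref{C} follows from Corollary \ref{qsfinite} and Theorem \ref{A}.

Let $f$ be as in Theorem \ref{B}. Let $h$ be a snowflake equivalence, or only a quasisymmetry if $f$ has a periodic critical point. Conjugation by $h$ embeds $\Lip(g)$ in a finite group, by Theorem \ref{A} or Corollary \ref{qsfinite}. By Theorem \ref{A}, $g$ is equivalent to a rational map $S$. Doubling is a quasisymmetric invariant, so by Theorem \ref{bm}(2) either both maps have periodic critical points or neither does. We apply Proposition \ref{conf} in the second case, and Proposition \ref{lift} and Theorem \ref{blm} in the first. We obtain a M\"obius transformation $M$ such that
\begin{itemize}
\item[$(*)$] $h\pi_R=\pi_SM$ and $M(J_R)=J_S$, and $M_*\mu_R\asymp\mu_S$ if $J_R=\CC$.
\end{itemize}
Condition (3) of Theorem \ref{B} also implies $(*)$.

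Now assume $(*)$. By Proposition \ref{equal}, applied to the rational map $M^{-1}SM$, or by Theorem \ref{blm}, we have $S^aMR^b=S^cM$ for some $a,b,c\in\N$. Composing with $\pi_S$ gives (2). Pulling back $\mu_S$ as at the end of the proof of Proposition \ref{equal} gives $M_*\mu_R=\mu_S$, and hence (3). Finally, (2) implies (1) by Proposition \ref{easy}. This proves Theorem \ref{B} and the second assertion of Theorem \ref{C}.
\end{proof}

Combining Theorems \ref{A} and \ref{C} with \cite[Theorem 18.1]{BM} gives a metric form of Thurston's criterion that needs no assumption on the critical points.

\begin{cor}
An expanding Thurston map is equivalent to a rational map if and only if one of the following holds:
\begin{itemize}
\item its visual sphere is quasisymmetrically equivalent to $\CC$;
\item its visual sphere has finitely many quasisymmetric self-maps.
\end{itemize}
\end{cor}

\begin{thebibliography}{GHMZ}

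\bibitem[BLM]{BLM} M. Bonk, M. Lyubich and S. Merenkov, \emph{Quasisymmetries of Sierpi\'nski carpet Julia sets}, Adv. Math. 301 (2016), 383--422.

\bibitem[BM]{BM} M. Bonk and D. Meyer, \emph{Expanding Thurston maps}, Math. Surveys Monogr. 225, Amer. Math. Soc., 2017.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. 171 (1993), 263--297.

\bibitem[DFG]{DFG} R. Dujardin, C. Favre and T. Gauthier, \emph{When do two rational functions have locally biholomorphic Julia sets?}, Trans. Amer. Math. Soc. 376 (2023), 1601--1624.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[GHMZ]{GHMZ} Y. Gao, P. Ha\"issinsky, D. Meyer and J. Zeng, \emph{Invariant Jordan curves of Sierpi\'nski carpet rational maps}, Ergodic Theory Dynam. Systems 38 (2018), 583--600.

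\bibitem[GZZ]{GZZ} Y. Gao, J. Zeng and S. Zhao, \emph{A characterization of Sierpi\'nski carpet rational maps}, Discrete Contin. Dyn. Syst. 37 (2017), 5049--5063.

\bibitem[HP]{HP} P. Ha\"issinsky and K. M. Pilgrim, \emph{Coarse expanding conformal dynamics}, Ast\'erisque 325 (2009).

\bibitem[Hei]{Hei} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem[JX]{JX} Z. Ji and J. Xie, \emph{Local rigidity of Julia sets}, arXiv:2302.02562.

\bibitem[Lev]{Lev} G. Levin, \emph{Symmetries on a Julia set}, Math. Notes 48 (1990), 1126--1131.

\bibitem[LP]{LP} G. Levin and F. Przytycki, \emph{When do two rational functions have the same Julia set?}, Proc. Amer. Math. Soc. 125 (1997), 2179--2190.

\bibitem[Lyu]{Lyu} M. Lyubich, \emph{Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems 3 (1983), 351--385.

\bibitem[Mer]{Mer} S. Merenkov, \emph{A Sierpi\'nski carpet with the co-Hopfian property}, Invent. Math. 180 (2010), 361--388.

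\bibitem[Mey]{Mey} D. Meyer, \emph{Dimension of elliptic harmonic measure of snowspheres}, Illinois J. Math. 53 (2009), 691--721.

\bibitem[Pak]{Pak} F. Pakovich, \emph{On symmetries of iterates of rational functions}, arXiv:2006.08154.

\bibitem[Pau]{Pau} F. Paulin, \emph{Outer automorphisms of hyperbolic groups and small actions on $\R$-trees}, in: Arboreal group theory, Springer, 1991, 331--343.

\bibitem[Xie]{Xie} X. Xie, \emph{Quasisymmetric maps on the boundary of a negatively curved solvable Lie group}, Math. Ann. 353 (2012), 727--746.

\bibitem[Yin]{Yin} Q. Yin, \emph{Latt\`es maps and combinatorial expansion}, arXiv:1109.2664.

\bibitem[Zdu]{Zdu} A. Zdunik, \emph{Parabolic orbifolds and the dimension of the maximal measure for rational maps}, Invent. Math. 99 (1990), 627--649.

\end{thebibliography}

\end{document}
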